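\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Embedding Problems with Cyclic Quotient]
{A Direct Solution of Some Galois Embedding Problems with Cyclic
Quotient of Order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K/F$ be cyclic of odd prime degree $p$, with group $G$. We give
a short proof of the theorem of Min\'a\v{c} and Swallow on embedding
problems for the groups $\Fp[G]/(\sigma-1)^i\rtimes G$, including
automatic realizability over all fields, the norm condition, and the
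list of all solutions. The condition and the list are both read off
from a single equation in the solution field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime and $G=\Gal(K/F)$ a cyclic group of order
$p$. Min\'a\v{c} and Swallow \cite[Theorem~1]{MS} studied a chain of
Galois embedding problems whose groups run from the Heisenberg group
of order $p^3$ to the wreath product $\Fp[G]\rtimes G$. They showed
that if one of these problems is solvable then all are. When $F$
contains a primitive $p$th root of unity $\xi_p$, they also expressed
solvability by a norm equation and wrote down every solution. Our
purpose is to give a simpler proof of this whole theorem.

The main difficulty is to show that an arbitrary solution comes from
the norm equation. In \cite{MS} this is done in the module
$K^\times/K^{\times p}$. A cyclic submodule is lengthened one step at
a time by Hilbert's Theorem~90, an invariant called the index is
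corrected along the way, and an exact sequence identifies the
remaining error. The generalizations in \cite{MSS} and \cite{Sc} rely
on a structure theorem for the entire module. A shorter route to the
solvability statement, when $\xi_p\in F$, identifies the obstruction
to the Heisenberg problem with a cup product and then applies the
norm criterion for cyclic algebras; see \cite[\S6.1]{LLSWW}, which
builds on \cite{Sh}. That route uses the Brauer group, and the list
of all solutions requires a further argument.

We work in the solution field itself. Its Galois group is a
semidirect product, so its multiplicative group is a module over the
\emph{integral} group ring $\Z[G]$. Kummer theory supplies one
equation in this module. Applying the norm to the equation gives the
solvability condition, and applying a power of $\sigma-1$ gives the
explicit form of the solution. There is no induction, no
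classification of group extensions, and no use of $H^2$ or of
Hilbert's Theorem~90 for $K/F$. For general fields, two formulas for
crossed homomorphisms replace the eigenspace descent and the appeal
to Witt's Theorem in \cite{MS}. Beyond Galois theory we assume only
Kummer theory and Artin--Schreier theory.

Section~\ref{se:main} illustrates the argument for $p=3$ and states
the theorem, and Section~\ref{se:prelim} recalls the standard facts
we use. Section~\ref{se:unity} treats fields containing $\xi_p$; the
new step is Proposition~\ref{pr:all}. Section~\ref{se:arb} treats the
remaining fields, and Section~\ref{se:proof} assembles the proof.

\section{An Example and the Main Theorem}\label{se:main}

Let $\sigma$ generate $G$, and put
\begin{equation*}
    \rho=\sigma-1,\qquad N=1+\sigma+\dots+\sigma^{p-1}
    \qquad\text{in }\Z[G].
\end{equation*}
Groups act on the left, although we write the action of $\Z[G]$ on
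multiplicative groups exponentially. For $\omega\in K^\times$ we also
write $N(\omega)$ for the norm $\omega^N$.

Suppose first that $p=3$ and $\xi_3\in F$, and let $M\supset K$ be a
Heisenberg extension of $F$ of degree $27$. Extend $\sigma$ to $M$.
It still has order $3$, and it fixes an element
$x=\sqrt[3]{b}\in M\setminus K$ with $b\in F^\times$. Kummer theory
gives $\theta\in M^\times$ and $\omega\in K^\times$ with
\begin{equation*}
    \theta^3\in K,\qquad x=\omega\,\sigma(\theta)/\theta .
\end{equation*}
The product of the three conjugates of this equation under $\sigma$
is $b=N(\omega)$. Moreover, $f=\theta\,\sigma(\theta)\,\sigma^2(\theta)$
satisfies $f\sigma(\omega)/\omega=\sigma(\theta)^3$. Hence $f$ lies in
$K$, and, being fixed by $\sigma$, in $F$. We have found both the norm
condition and the radical $\sqrt[3]{f\omega^\rho}$ of the classical
description of Heisenberg extensions \cite[Theorem~3(A)]{Ma}. The
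general case will take the same two steps.

Now let $F$ be any field and $p$ any odd prime. For $1\le i\le p$ set
\begin{equation*}
    R_i=\Fp[G]/(\rho^i),\qquad B_i=R_i\rtimes G,
\end{equation*}
and let $\varepsilon\colon R_i\to R_1=\Fp$ be the augmentation. (The
module $R_i$ is called $A/A_i$ in \cite{MS}.) Fix a Galois extension
$L/F$ containing $K$ and an identification
$\Gal(L/F)=B_1=\Fp\times G$ under which restriction to $K$ is the
second projection. For $2\le i\le p$ consider the embedding problem
\begin{equation*}
    \Ec_i\colon\quad 1\to\rho R_i\to B_i\to B_1=\Gal(L/F)\to 1 .
\end{equation*}
A \emph{solution} is a Galois extension $M/F$ containing $L$ that
admits an isomorphism $\Gal(M/F)\cong B_i$ under which restriction to
$L$ becomes $(r,h)\mapsto(\varepsilon(r),h)$. All fields are taken in
a separable closure $F_s$ of $F$.

If $\chr F\ne p$, let $F'$, $K'$, $L'$ be obtained from $F$, $K$, $L$
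by adjoining $\xi_p$. Since $[F':F]$ divides $p-1$, restriction
identifies $\Gal(L'/F')$ with $B_1$. Write the fixed field of
$0\times G$ in $L'$ as $F'(x)$, where $x^p=b\in F'^\times$.

\begin{maintheorem}[Min\'a\v{c}--Swallow]\

{\bf A)} Over any field $F$, if one of $\Ec_2,\dots,\Ec_p$ is
solvable, then all of them are. In particular, if $B_2$ is a Galois
group over $F$, then so is $B_i$ for $2\le i\le p$.

{\bf B)} If $\chr F\ne p$, these problems are solvable if and only if
$b\in N_{K'/F'}(K'^\times)$.

{\bf C)} If $\xi_p\in F$, the solutions of $\Ec_i$ are exactly the
fields
\begin{equation*}
    M_i(f,\omega)=L\Bigl(\sqrt[p]{f\omega^{\rho^{p-i}}},\
    \sqrt[p]{\omega^{\rho^{p-i+1}}},\ \dots,\
    \sqrt[p]{\omega^{\rho^{p-2}}}\Bigr)
\end{equation*}
with $f\in F^\times$, $\omega\in K^\times$, and $N(\omega)=b$. For
$i=2$ only the first radical is adjoined.
\end{maintheorem}

\begin{remark*}
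In the arXiv text of \cite[Theorem~1]{MS} these $i-1$ radicals are
adjoined to $K$. As a solution has degree $p^i$ over $K$, the radical
$\sqrt[p]{b}$ must be understood, and we have written $L$, in
agreement with \cite[Theorem~2]{MS}. As in that paper, both $f$ and
$\omega$ vary.
\end{remark*}

\section{Preliminaries}\label{se:prelim}

\subsection{The group ring}\label{se:ring}\

Since $(X-1)^{p-1}=(X^p-1)/(X-1)$ in $\Fp[X]$, there is an element
$v\in\Z[G]$ such that
\begin{equation}\label{eq:v}
    N-\rho^{p-1}=pv .
\end{equation}
We also have $N\rho=0$ in $\Z[G]$, and $\rho^p=0$ in $\Fp[G]$.

On $R_i$ the operator $\sigma$ is a single unipotent Jordan block of
size $i$. Its inverse transpose is again such a block, so the dual
module of $R_i$ is isomorphic to $R_i$. The $G$-fixed elements of
$R_i$ form the line $\rho^{i-1}R_i$.

\subsection{Kummer theory, $\xi_p\in F$}\

Write $[\gamma]$ for the class of $\gamma$ in $K^\times/K^{\times p}$.
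Adjoining $p$th roots gives a bijection between the finite subgroups
$U$ of $K^\times/K^{\times p}$ and the finite abelian extensions $M/K$
of exponent dividing $p$. If $U$ corresponds to $M$ and
$D=\{\theta\in M^\times:\theta^p\in K\}$, then
$\theta\mapsto[\theta^p]$ and $\theta\mapsto(g\mapsto g(\theta)/\theta)$
induce isomorphisms
\begin{equation}\label{eq:kummer}
    U\ \cong\ D/K^\times\ \cong\
    \Hom\bigl(\Gal(M/K),\langle\xi_p\rangle\bigr).
\end{equation}
(See \cite[Chapter~VI, \S8]{La}.) These constructions commute with
$F$-automorphisms of $F_s$. Hence $M/F$ is Galois exactly when $U$ is
$G$-stable, and the isomorphisms \eqref{eq:kummer} are then
$G$-equivariant, where $G$ acts on $\Gal(M/K)$ by conjugation and
trivially on $\langle\xi_p\rangle$. By self-duality, if one of the
modules $U$, $D/K^\times$, $\Gal(M/K)$ is isomorphic to $R_i$, then
all three are.

\section{The Condition and the Solutions, $\xi_p\in F$}\label{se:unity}

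In this section $\xi_p\in F$ and $2\le i\le p$. Thus $L=K(x)$, where
$x^p=b\in F^\times$ and $(0,\sigma)$ fixes $x$. We first check that
the listed fields are solutions. This direction follows known lines,
and the computation of $s^p$ below is that of Waterhouse \cite{Wa},
also used in \cite{MS}.

\begin{proposition}\label{pr:construct}
    If $f\in F^\times$, $\omega\in K^\times$, and $N(\omega)=b$, then
    $M=M_i(f,\omega)$ is a solution of $\Ec_i$.
\end{proposition}

\begin{proof}
    Put $\beta=f\omega^{\rho^{p-i}}$, so that
    $\beta^{\rho^k}=\omega^{\rho^{p-i+k}}$ for $k\ge1$. By
    \eqref{eq:v} we have $[\beta]^{\rho^{i-1}}=[b]\ne[1]$, and hence
    $[\beta]^{\rho^i}=[1]$. Therefore $[\beta]$ generates a module
    isomorphic to $R_i$, and $M$ is the corresponding Kummer
    extension. It follows that $M/F$ is Galois and
    $\Gal(M/K)\cong R_i$. Restriction to $\Gal(L/K)=\Fp$ is surjective
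    and kills $\rho R_i$, so it is a nonzero multiple of
    $\varepsilon$. After rescaling the isomorphism we may assume that
    it equals $\varepsilon$.

    Let $s\in\Gal(M/F)$ extend $(0,\sigma)$. The field $M$ is
    generated over $K$ by elements $y$ with $y^p=\beta^{\rho^k}$,
    $0\le k<i$. For such a $y$ put $z=y\,s(y)\cdots s^{p-1}(y)$. Then
    $z^p=N(\beta^{\rho^k})$ is one of $1$, $f^p$, $f^pb$. Hence $z$
    lies in $F(x)$, which is fixed by $s$, and
    $s^p(y)/y=s(z)/z=1$. Thus $s^p=1$, and
    $(r,\sigma^k)\mapsto rs^k$ is the required isomorphism
    $B_i\to\Gal(M/F)$.
\end{proof}

The converse is the heart of the paper.

\begin{proposition}\label{pr:all}
    If $M$ is a solution of $\Ec_i$, then there are $f\in F^\times$
    and $\omega\in K^\times$ such that $N(\omega)=b$ and
    $M=M_i(f,\omega)$.
\end{proposition}

\begin{proof}
    Identify $\Gal(M/F)$ with $R_i\rtimes G$. The subgroup
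    $0\rtimes G$ extends the action of $G$ from $K$ to $M$, so that
    $M^\times$ is a $\Z[G]$-module in which $x$ is fixed. By
    \eqref{eq:kummer}, $D/K^\times\cong R_i$. The class of $x$ in
    this module is fixed, and so by Section~\ref{se:ring} it lies in
    the image of $\rho^{i-1}$. That is,
    \begin{equation}\label{eq:key}
        x=\omega\,\theta^{\rho^{i-1}}
        \qquad\text{for some }\omega\in K^\times,\ \theta\in D .
    \end{equation}

    Apply $N$ to \eqref{eq:key}. Since $i\ge2$ and $N\rho=0$, we get
    \begin{equation*}
        b=x^p=x^N=N(\omega).
    \end{equation*}

    Now apply $\rho^{p-i}$ to \eqref{eq:key}, and put
    $f=\theta^N/x^{\rho^{p-i}}$, an element fixed by $G$. By
    \eqref{eq:v} we get
    \begin{equation*}
        f\omega^{\rho^{p-i}}=\theta^{N-\rho^{p-1}}=(\theta^v)^p .
    \end{equation*}
    The right side equals $(\theta^p)^v$, which lies in $K^\times$.
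    Hence $f$ lies in $K^\times$, and therefore in $F^\times$. The
    same equation shows that the elements $\theta^{v\rho^k}\in M$,
    $0\le k\le i-2$, are the radicals defining $M_i(f,\omega)$. Thus
    $M_i(f,\omega)\subset M$. By Proposition~\ref{pr:construct} the
    two fields have the same degree over $F$, so they are equal.
\end{proof}

\section{Other Base Fields}\label{se:arb}

Let $F$ be arbitrary and $\Gamma=\Gal(F_s/F)$. Write the restriction
of $g\in\Gamma$ to $L$ as $(\psi(g),\bar g)\in\Fp\times G$, and let
$g$ act on $R_i$ through $\bar g$. By a \emph{lift} of $\psi$ to $R_i$
we mean a continuous map $c\colon\Gamma\to R_i$ such that, for all
$g,g'\in\Gamma$,
\begin{equation*}
    c(gg')=c(g)+g\,c(g'),\qquad \varepsilon(c(g))=\psi(g).
\end{equation*}
The following is the usual Frattini argument.

\begin{lemma}\label{le:lift}
    $\Ec_i$ is solvable if and only if $\psi$ has a lift to $R_i$.
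\end{lemma}

\begin{proof}
    Lifts correspond to continuous homomorphisms $\Gamma\to B_i$,
    $g\mapsto(c(g),\bar g)$, lying over $\Gamma\to B_1$, and solutions
    are the fixed fields of the kernels of the surjective ones. It is
    therefore enough to show that a subgroup $S\subset B_i$ mapping
    onto $B_1$ equals $B_i$. Now $S\cap R_i$ is $G$-stable, hence an
    ideal, and it contains an element of $1+\rho R_i$, which is a
    unit. Thus $S\supset R_i$, and $S=B_i$.
\end{proof}

\subsection{Characteristic different from $p$}\

Here we average, using the classical corestriction map
\cite[Chapter~I, \S5]{NSW}, which we write out.

\begin{proposition}\label{pr:descent}
    If $\chr F\ne p$, then $\Ec_i$ is solvable for $L/F$ if and only
    if it is solvable for $L'/F'$.
\end{proposition}

\begin{proof}
    We use Lemma~\ref{le:lift} over both fields. A lift on $\Gamma$
    restricts to a lift on $\Gamma'=\Gal(F_s/F')$. Conversely, let
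    $c'$ be a lift on $\Gamma'$. Choose a set $T$ of representatives
    for the cosets $\Gamma't$ in $\Gamma$; its size $d$ is prime to
    $p$. For $g\in\Gamma$ and $t\in T$ write $tg=\gamma_t(g)\,t_g$
    with $\gamma_t(g)\in\Gamma'$ and $t_g\in T$, and define the
    continuous map
    \begin{equation*}
        c(g)=\frac1d\sum_{t\in T}t^{-1}c'(\gamma_t(g)).
    \end{equation*}
    The map $t\mapsto t_g$ permutes $T$. Hence the relations
    $\gamma_t(gg')=\gamma_t(g)\gamma_{t_g}(g')$ and
    $t^{-1}\gamma_t(g)=g\,t_g^{-1}$ give $c(gg')=c(g)+g\,c(g')$, and
    \begin{equation*}
        \varepsilon(c(g))=\frac1d\sum_{t\in T}
        \bigl(\psi(t)+\psi(g)-\psi(t_g)\bigr)=\psi(g).\qedhere
    \end{equation*}
\end{proof}

\subsection{Characteristic $p$}\

Here the norm equation becomes a trace equation, which always has a
solution. The result is a special case of Witt's Theorem, and we
prove it directly with the cocycle familiar from Shapiro's Lemma.
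(Artin--Schreier theory is also applied to these problems in
\cite{Sc}.)

\begin{proposition}\label{pr:charp}
    If $\chr F=p$, then every $\Ec_i$ is solvable.
\end{proposition}

\begin{proof}
    By Artin--Schreier theory \cite[Chapter~VI, \S6]{La} there is an
    $x\in F_s$ with $g(x)=x+\psi(g)$ for all $g\in\Gamma$, and then
    $x^p-x\in F$. As $K/F$ is separable, some $\omega\in K$ has trace
    $x^p-x$. For each $h\in G$ choose $w_h\in F_s$ with
    $w_h^p-w_h=h(\omega)$. Two elements with the same image under
    $w\mapsto w^p-w$ differ by an element of $\Fp$, so
    \begin{equation*}
        g(w_h)-w_{\bar gh}\in\Fp,\qquad
        \sum_{h\in G}w_h-x\in\Fp .
    \end{equation*}
    Let $\Gamma$ act on $F_s[G]$ by $g(wh)=g(w)\,\bar gh$, and put
    $W=\sum_h w_hh$. By the first relation, the continuous crossed
    homomorphism $c(g)=gW-W$ takes values in $\Fp[G]$. By the second,
    $\varepsilon(c(g))=g(x)-x=\psi(g)$. Reduce $c$ modulo $\rho^i$
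    and apply Lemma~\ref{le:lift}.
\end{proof}

\section{Proof of the Main Theorem}\label{se:proof}

\begin{proof}
    Propositions~\ref{pr:construct} and~\ref{pr:all} together are
    part~C. Applied over $F'$, they show for each $i$ that $\Ec_i$ is
    solvable for $L'/F'$ exactly when $b$ is a norm from $K'$.
    Proposition~\ref{pr:descent} then gives part~B.

    The norm condition does not involve $i$, so the first assertion
    of part~A holds when $\chr F\ne p$. When $\chr F=p$ it holds by
    Proposition~\ref{pr:charp}. Finally, given any Galois extension
    of $F$ with group $B_2$, take $K$ and $L$ to be the fixed fields
    of $R_2$ and $\rho R_2$. The given extension solves $\Ec_2$ for
    this choice. Hence every $\Ec_i$ is solvable, and every $B_i$ is
    a Galois group over $F$.
\end{proof}

\section*{Acknowledgements}

The Main Theorem and the formula for $M_i(f,\omega)$ are due to
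Min\'a\v{c} and Swallow \cite{MS}, who also use the reduction of
\eqref{eq:v} modulo $p$. The equivariant form of Kummer theory comes
from Waterhouse \cite{Wa}. For $i=2$, equation~\eqref{eq:key} is the
relation by which $\sigma$ is customarily extended when a Heisenberg
extension is built from a given $\omega$; see \cite[\S2.2]{MT} and
\cite[\S2.2]{CMS}. The contribution of this paper is to take
\eqref{eq:key} as the definition of $\omega$, for every $i$, and to
recover the solution from it by the integral identity \eqref{eq:v}.

\end{document}
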